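\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rot}{\mathrm{rot}}
\newcommand{\R}{\mathcal{R}}

\title{Word-Representability of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is word-representable if its edges are exactly the pairs of letters that alternate in some word. Its representation number is the least $k$ for which the word can be chosen with $k$ copies of each letter. In general, this number can be linear in the number of vertices.

We prove that the representation number of word-representable planar graphs is bounded by an absolute constant, namely $530$. We also prove that recognizing word-representable planar graphs is NP-complete, so the problem of characterizing them has no efficiently testable answer unless $\mathrm{P}=\mathrm{NP}$. Under the same assumption, our reduction gives a negative answer to a question of Halld\'orsson, Kitaev and Pyatkin on approximating the representation number. Finally, we construct word-representable graphs of bounded bandwidth whose representation number is linear in their order.
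\end{abstract}

\maketitle

\section{Introduction}

Word-representable graphs were introduced by Kitaev and Pyatkin \cite{KP}. Two letters \emph{alternate} in a word if, once all other letters are erased, no two consecutive letters are equal. A word $w$ whose set of letters is $V$ \emph{represents} the graph $G=(V,E)$ if the alternating pairs of $w$ are precisely the edges of $G$. For example, $12132434$ represents the path with edges $12$, $23$ and $34$. Every word-representable graph can be represented by a \emph{$k$-uniform} word, that is, one with $k$ copies of each letter, for some $k$ \cite{KP}. The least such $k$ is the \emph{representation number} $\R(G)$. The subject is surveyed in \cite{Ksurvey,KL}.

Jones, Kitaev, Pyatkin and Remmel \cite{JKPR} viewed alternation as avoidance of the consecutive pattern $11$, and replaced $11$ by other binary patterns. For the pattern $12$ they showed that two copies of each letter always suffice, and they began the classification with trees and induced subgraphs of grids. It is now known that longer patterns represent all graphs \cite{Ku}, and that $12$-representability can be tested in polynomial time \cite{Tak}. For the original pattern $11$, however, two basic questions have remained open even for planar graphs. Which graphs are representable, and how many copies of each letter do they need?

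The first question is a well-known problem of the area \cite{Ksurvey,KL}. Recognition is NP-complete in general \cite{HKP}, but the proof uses triangle-free graphs. Triangle-free planar graphs are $3$-colorable, and all $3$-colorable graphs are word-representable \cite{HKP}. Characterizations have been obtained for triangulations of convex polyominoes \cite{AKM}, for $K_4$-free near-triangulations \cite{Glen} and, recently, for all near-triangulations \cite{RH}.

As for the second question, Halld\'orsson, Kitaev and Pyatkin \cite{HKP} proved that $\R(G)\le 2n-4$ for word-representable graphs on $n\ge3$ vertices, and gave examples with $\R(G)=\lfloor n/2\rfloor$; see \cite{CD,HHMO} for later bounds. Constant bounds are known for particular planar families, such as outerplanar graphs and prisms \cite{KP}, grids and cylindric grids \cite{AKP}, and melon graphs \cite{MK}. To our knowledge, no sublinear bound was known for planar graphs in general.

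Our main result is that \emph{every word-representable planar graph satisfies $\R(G)\le530$} (Theorem~\ref{main}). Thus a planar graph that can be represented at all can be represented by a word of linear length. For $3$-colorable planar graphs a constant bound follows quickly from a theorem on posets of height two (Proposition~\ref{eight}). The difficulty in general is that the orientation underlying a representation may have long directed paths, and planar posets of large height have unbounded dimension \cite{Kelly}. We treat the non-edges whose ends are joined by a directed path by comparing the rotation number of a closed walk with the number of arcs it traverses backwards. For the other non-edges we cut the graph into layers and apply a theorem of Blake, Micek and Trotter \cite{BMT}.

We then show that \emph{recognizing word-representable planar graphs is NP-complete} (Theorem~\ref{hard}). In fact, it is NP-hard to distinguish planar graphs with $\R(G)\le8$ from planar graphs that are not word-representable. It was asked in \cite{HKP} whether the representation number can be approximated within some function of itself. Unless $\mathrm{P}=\mathrm{NP}$, it cannot.

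The paper is organized as follows. Section~\ref{prelim} collects definitions and the results we quote. Section~\ref{rotation} contains the inequality for rotation numbers, and Section~\ref{paths} applies it to directed paths. The main theorem is proved in Section~\ref{layers}, and the hardness result in Section~\ref{recognition}. In Section~\ref{bandwidth} we show that planarity cannot be replaced by bounded degree, bounded treewidth or an excluded minor, and we state some open problems.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple, and $N(x)$ is the set of neighbors of $x$. Erasing letters shows that $\R$ does not increase on passing to an induced subgraph.

An orientation is \emph{semi-transitive} if it is acyclic and every directed path whose ends are adjacent spans a clique.

\begin{theorem}[\cite{HKP}]\label{hkp}
A graph is word-representable if and only if it has a semi-transitive orientation. If $w$ represents $G$, then directing each edge away from the end that appears first in $w$ gives such an orientation.
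\end{theorem}

A \emph{dart} $xy$ is an ordered pair of adjacent vertices. Given an orientation, its \emph{cost} is $\tau(xy)=0$ if $x\to y$, and $\tau(xy)=1$ otherwise. Thus $\tau(xy)+\tau(yx)=1$. Walks may use darts of either cost, and the cost $\tau(W)$ of a walk $W$ is the sum of the costs of its darts. Closed walks have positive length. The definition of semi-transitivity can be restated as follows.

\begin{observation}\label{cost}
An orientation is semi-transitive if and only if every closed walk has cost at least $1$, and every closed walk of cost $1$ spans a clique. For a $K_4$-free graph this says that, in both directions, every triangle has cost at least $1$ and every longer cycle has cost at least $2$.
\end{observation}

Fix a semi-transitive orientation. A closed walk of cost $1$ repeats no vertex. Also, a walk from $x$ to a neighbor $y$ has cost at least $\tau(xy)$, since the dart $yx$ closes it.

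\begin{definition}
For $p,q\in N(x)$, write $p\le_x q$ if some closed walk of cost $1$ begins with $xp$ and ends with $qx$. A \emph{transition} is a walk $(p,x,q)$ of length two, possibly with $p=q$. It is \emph{proper} if $q\not\le_x p$, that is, if it lies on no closed walk of cost $1$.
\end{definition}

\begin{lemma}\label{local}
The relation $\le_x$ is a partial order on $N(x)$, and distinct comparable vertices are adjacent.
\end{lemma}

\begin{proof}
The walk $x,p,x$ gives reflexivity. If $p\le_x q\le_x q'$, concatenate the two witnessing walks and delete the consecutive darts $qx$ and $xq$. The result has cost $1$, so $p\le_x q'$. If $q'=p\ne q$, it would visit $p$ twice, which is impossible. The last assertion follows from Observation~\ref{cost}.
\end{proof}

A $k$-uniform word over $V$ is \emph{admissible} if, for every arc $x\to y$, its restriction to $\{x,y\}$ is $(xy)^k$. As in \cite{HKP}, we build representations by concatenation.

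\begin{observation}\label{concat}
A concatenation of admissible words is admissible. Two letters fail to alternate in it if they fail to alternate in one of the words, or if their first occurrences come in opposite orders in two of the words.
\end{observation}

The \emph{dimension} of a poset is the least number of linear extensions among which every incomparable pair appears in both orders. Its \emph{cover graph} is its undirected Hasse diagram. The \emph{standard example} $S_k$ has elements $a_1,\dots,a_k,b_1,\dots,b_k$, and its only strict relations are $a_i<b_j$ for $i\ne j$. We use the following three results.

\begin{theorem}\label{posets}
Let $P$ be a finite poset with a planar cover graph.
\begin{enumerate}
\item[(a)] {\rm\cite{FTW}} If the cover graph is outerplanar, then $\dim P\le4$.
\item[(b)] {\rm\cite{FLT}} If $P$ has no three-element chain, then $\dim P\le4$.
\item[(c)] {\rm\cite{BMT}} If $P$ has a unique minimal element and no subposet isomorphic to $S_{k+1}$, where $k\ge1$, then $\dim P\le2k+2$.
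\end{enumerate}
\end{theorem}

\section{Rotation of closed walks}\label{rotation}

In this section graphs are drawn in the plane with non-crossing straight edges, and angles are measured in full turns. For a transition $(p,x,q)$, let $\angle(p,x,q)\in(0,1]$ be the counterclockwise angle from the ray $xp$ to the ray $xq$, so that $\angle(p,x,p)=1$. The \emph{turn} of the transition is
$$t(p,x,q)=\angle(p,x,q)-\tfrac12 .$$
If $\arg(e)$ denotes the direction of a dart $e$, then $t(p,x,q)\equiv\arg(xq)-\arg(px)\pmod1$. Hence the sum of the turns along a closed walk $W$ is an integer, its \emph{rotation number} $\rot(W)$. A simple closed polygon has rotation number $-1$ if it is clockwise, and $1$ otherwise (see \cite{Whitney}).

Call a plane graph \emph{reduced} if it is $K_4$-free and each of its triangles is the boundary of a face, possibly the outer one.

\begin{lemma}\label{rotlemma}
Let $B$ be a reduced plane graph with a semi-transitive orientation. If a closed walk $W$ in $B$ uses no dart twice and has only proper transitions, then $\rot(W)+\frac23\tau(W)\ge0$.
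\end{lemma}

\begin{proof}
For a finite family of closed walks, let $\Phi$ be the sum of $2\rot+\tau$ over its members. We modify the family $\{W\}$ in two stages without increasing $\Phi$.

Call a bounded triangular face \emph{bad} if its clockwise boundary has cost $1$, and call the three darts of this boundary bad as well. The reverse of a bad dart is not bad, since two bad faces with a common edge would give a $4$-cycle of cost $1$. Initially, no transition consists of two bad darts of the same face. We keep this property during the first stage.

Suppose that all three darts of a bad face, with clockwise corners $z,x,y$, occur in the family. Choose one occurrence of each. At $x$ they take part in transitions $(z,x,q)$ and $(p,x,y)$, where $q\ne y$ and $p\ne z$. Reverse the three chosen occurrences, replace these two transitions by $(y,x,q)$ and $(p,x,z)$, and do the same at the other two corners. Every occurrence of a dart still has one predecessor and one successor, so we again have a family of closed walks. Each new transition contains a dart that is not bad.

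Let $\alpha$ be the angle of the face at $x$. No edge enters the face, so
$$\angle(y,x,q)=\angle(z,x,q)-\alpha,\qquad \angle(p,x,z)=\angle(p,x,y)-\alpha .$$
The three angles of the face sum to $\frac12$. Thus the total rotation drops by $1$, the cost rises by $1$, and $\Phi$ decreases. The number of occurrences of bad darts also decreases. So we eventually reach a family in which every bad face has an unused bad dart. Every dart we introduced has a bounded face on its left. Hence, if the outer boundary is a triangle, each of its clockwise darts still occurs at most once.

The second stage is the classical smoothing of crossings. Replace each vertex by a small disc. Draw the traversals of each edge as distinct parallel segments between the discs, very close to the edge and keeping to the right of it. Draw each transition as a chord from its entry point to its exit point. The resulting polygons have the same rotation numbers as the walks.

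If two chords cross, their ends can be listed counterclockwise as $a,b,c,d$, with the chords going from $a$ to $c$ and from $b$ to $d$. Replace them by chords from $a$ to $d$ and from $b$ to $c$. This preserves the sum of the counterclockwise angles from entry points to exit points, and therefore the total rotation. It increases the sum of the squares of these angles, so the process stops. We are left with simple polygons, and $\Phi$ is unchanged.

Suppose that $N$ of these polygons are clockwise. A closed walk of cost $1$ is a triangle or has the form $x,y,x$, and the latter has rotation number $1$. So a clockwise polygon of cost $1$ must follow the outer triangle, and there is at most one such polygon. Hence the total cost is at least $2N-1$, while the total rotation is at least $-N$. It follows that $2\rot(W)+\tau(W)\ge-1$. Since the transitions of $W$ are proper, $\tau(W)\ge2$, and so
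$$-\rot(W)\le\left\lfloor\frac{\tau(W)+1}{2}\right\rfloor\le\frac23\,\tau(W).$$
\end{proof}

\begin{lemma}\label{potential}
Let $B$ be as in Lemma~\ref{rotlemma}. There is a real function $\varphi$ on the darts of $B$ such that the numbers
$$s(p,x,q)=t(p,x,q)+\varphi(xq)-\varphi(px)$$
satisfy $s(p,x,q)\ge-\frac23\tau(xq)$ for every proper transition.
\end{lemma}

\begin{proof}
Form a digraph on the darts, with an arc of length $t(p,x,q)+\frac23\tau(xq)$ from $px$ to $xq$ for each proper transition. By Lemma~\ref{rotlemma} it has no negative cycle. Let $-\varphi(e)$ be the least length of a directed path, possibly trivial, that ends at $e$.
\end{proof}

Let $\delta(e)\in[0,1)$ be the fractional part of $\arg(e)+\varphi(e)$. Then
\begin{equation}\label{congruence}
s(p,x,q)\equiv\delta(xq)-\delta(px)\pmod 1,
\end{equation}
and the sum of $s$ along a closed walk is still its rotation number.

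\section{Pairs joined by a directed path}\label{paths}

Throughout this section, $G=(V,E)$ is a planar graph with a semi-transitive orientation and a straight-line plane drawing. We divide the induced paths $u\to x\to v$ into boundedly many classes, and treat each class with one $2$-uniform word.

The interiors of two triangles of $G$ are nested or disjoint. Let $\Delta(x)$ be the smallest triangle having the vertex $x$ in its interior. If there is none, let $\Delta(x)$ be the whole plane, regarded as a triangle without corners. The \emph{piece} $B(x)$ is the subgraph induced by the corners of $\Delta(x)$ and the vertices $y$ with $\Delta(y)=\Delta(x)$. The latter are its \emph{inner} vertices. A triangle of $B(x)$ other than $\Delta(x)$ has no vertex of $B(x)$ in its interior, so it bounds a face of $B(x)$. Hence a piece is either reduced, or is $K_4$ with a single inner vertex. For each reduced piece, fix functions $s$ and $\delta$ as in Section~\ref{rotation}.

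The classes are defined by three kinds of data.

\smallskip\noindent\textbf{Colors.} Process the pieces from the outside inwards. By the Four Color Theorem, we can properly color the inner vertices of each piece with four colors from $\{1,\dots,7\}$ that do not appear on its corners. This gives a coloring $\gamma$ in which $\gamma(x)$ appears on no corner of $\Delta(x)$. It is proper, because if $xy\in E$ and $\Delta(x)\ne\Delta(y)$, then one of $x,y$ is a corner of the triangle of the other.

\smallskip\noindent\textbf{Linear orders.} The graph induced by $N(x)$ is outerplanar. By Lemma~\ref{local} and Theorem~\ref{posets}(a), there are linear extensions $L_x^1,\dots,L_x^4$ of $\le_x$ among which any two non-adjacent neighbors of $x$ appear in both orders.

\smallskip\noindent\textbf{Types.} For $u\in N(x)$, let
$$D(u,x)=\{p\in N(x): p\text{ is a vertex of }B(x)\text{ and }p\le_x u\}.$$
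This set is an interval in the cyclic order of the neighbors of $x$ in $B(x)$. Indeed, if $u$ belongs to $B(x)$, then every other member forms a face of $B(x)$ with $u$ and $x$. If not, then $\Delta(u)$ is properly contained in $\Delta(x)$, and $x$ and all members of $D(u,x)$ are corners of $\Delta(u)$. So there are at most two members, and two members form a face with $x$.

Suppose that $B(x)$ is reduced and $D(u,x)\ne\emptyset$. Let $q$ range over the neighbors of $x$ in $B(x)$ outside $D(u,x)$. For $p,p'\in D(u,x)$, the difference $\angle(p,x,q)-\angle(p',x,q)$ does not depend on $q$. Hence we can fix $p^*\in D(u,x)$ with
\begin{equation}\label{pstar}
s(p^*,x,q)\le s(p,x,q)
\end{equation}
for all $p\in D(u,x)$ and all such $q$. The \emph{type} of $(u,x)$ is an element of $\{0,1,2\}^2$. Its first coordinate is $\lfloor3\delta(p^*x)\rfloor$. Its second coordinate is defined in the same way from the mirror image of the drawing, with its own $s$, $\delta$ and $p^*$. If $B(x)=K_4$ or $D(u,x)=\emptyset$, the type is $(0,0)$.

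\smallskip
A \emph{class} is a triple $(c,j,\theta)$ consisting of a color, an index $j\in\{1,2,3,4\}$ and a type. There are $7\cdot4\cdot9=252$ classes. Fix one of them.

\begin{definition}
A transition $(p,x,q)$ is \emph{marked} if $\gamma(x)=c$ and there is a \emph{witness} $u\in N(x)$ such that $(u,x)$ has type $\theta$, $p\le_x u$, and $u$ strictly precedes $q$ in $L_x^j$.
\end{definition}

\begin{observation}\label{marked}
Marked transitions have the following properties.
\begin{enumerate}
\item[(i)] They are proper.
\item[(ii)] If $(p,x,q)$ is marked, $p'\le_x p$ and $q\le_x q'$, then $(p',x,q')$ is marked.
\item[(iii)] If $(p,x,q)$ and $(p',x,q')$ are marked, then so is $(p,x,q')$ or $(p',x,q)$.
\end{enumerate}
\end{observation}

The first two hold because $L_x^j$ extends $\le_x$. For the third, use whichever of the two witnesses comes first in $L_x^j$.

The next notion plays the role of the alternating cycles of Trotter and Moore \cite{TM}.

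\begin{definition}
An \emph{obstruction} is a closed walk together with a non-empty set of \emph{selected} visits to vertices, such that the transition at each selected visit is marked, and each \emph{step} has cost at most $1$. Here a step is the subwalk from a selected visit to the next one.
\end{definition}

\begin{lemma}\label{shortest}
A shortest obstruction $W$ is a cycle with at least two selected vertices, and its steps are induced paths. It lies in one piece, and its selected vertices are inner vertices of that piece.
\end{lemma}

\begin{proof}
For an unselected visit $\alpha$, let $\ell(\alpha)\in\{0,1\}$ be the cost accumulated since the previous selected visit. We first prove the following.

\smallskip
$(*)$ \emph{Two distinct unselected visits to equal or adjacent vertices are consecutive on $W$.}
\smallskip

Let the visits be $\alpha$ and $\beta$, at vertices $y$ and $z$, and put $\tau(yy)=0$. Since $\tau(yz)+\tau(zy)\le1$, we may assume that $\ell(\alpha)+\tau(yz)\le\ell(\beta)$. Follow $W$ from $\beta$ to $\alpha$ and, if $y\ne z$, add the dart $yz$. This closed walk contains a selected visit, for otherwise its cost would be $\ell(\alpha)-\ell(\beta)+\tau(yz)\le0$. Its only new step costs at most $\ell(\alpha)+\tau(yz)+1-\ell(\beta)\le1$. So it is an obstruction, and it is shorter than $W$ unless $\beta$ immediately follows $\alpha$. This proves $(*)$.

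Now let $\alpha\ne\beta$ be visits to the same vertex. They split $W$ into two shorter closed walks. By $(*)$ we may assume that $\alpha$ is selected. If $\beta$ is selected too, one of the two walks is an obstruction by Observation~\ref{marked}(iii). Otherwise, take the walk from $\alpha$ to $\beta$ if $\ell(\beta)=0$, and the walk from $\beta$ to $\alpha$ if $\ell(\beta)=1$. This walk has a selected visit in its interior, as its cost would otherwise be $0$. Leaving the junction unselected gives a shorter obstruction. Hence $W$ repeats no vertex.

As $W$ has a proper transition, its cost is at least $2$. So it is a cycle with at least two selected vertices. These are pairwise non-adjacent, since they all have color $c$.

Suppose that a step has a chord. By $(*)$, exactly one end $x$ of the chord is selected; call the other end $y$. Assume that the step starts at $x$, and let $Z=x,q,\dots,y$ be its initial part. Then $\tau(xy)\le\tau(Z)\le1$. Replace $Z$ by the dart $xy$. If $\tau(Z)=\tau(xy)$, then $Z$ followed by $yx$ shows that $q\le_x y$, so the transition at $x$ remains marked by Observation~\ref{marked}(ii). Otherwise the shortened step has cost $0$, and we can unselect $x$. Either way we get a shorter obstruction. The case where the step ends at $x$ is symmetric. Thus the steps are induced paths.

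Let $x$ be selected. No corner of $\Delta(x)$ has color $c$. If $W$ had a vertex outside the closed triangle $\Delta(x)$, it would pass through two corners that are not consecutive on $W$, contrary to $(*)$. So every selected vertex lies in the interior of $\Delta(x)$. As this holds for each selected $x$, they all have the same triangle $\Delta$.

Finally, suppose that a vertex $y$ of $W$ is not in $B(x)$. Then $\Delta(y)$ is properly contained in $\Delta$, so its interior has no selected vertex. The step through $y$ therefore meets a corner of $\Delta(y)$ before $y$ and another after $y$. This gives a chord of the step, a contradiction.
\end{proof}

\begin{lemma}\label{none}
There is no obstruction.
\end{lemma}

\begin{proof}
Let $W$ be a shortest one. By Lemma~\ref{shortest} it is a cycle in a piece with at least two inner vertices, so this piece is reduced. Passing to the mirror image and the second coordinate of the type if necessary, we may assume that $W$ is clockwise.

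Let $(p_i,x_i,q_i)$, $i\in\mathbb{Z}_k$, be the selected transitions in order, with witnesses $u_i$. Then $p_i\in D(u_i,x_i)$ and $q_i\notin D(u_i,x_i)$. Let $p_i^*$ be the vertex chosen in \eqref{pstar}, and put $\delta_i=\delta(p_i^*x_i)$. The pairs $(u_i,x_i)$ have the same type, so $|\delta_{i+1}-\delta_i|<\frac13$. Let $T_i$ be the sum of $s$ over the transitions at the interior vertices of the step from $x_i$ to $x_{i+1}$, and set
$$A_i=s(p_i^*,x_i,q_i)+T_i+\bigl[s(p_{i+1},x_{i+1},q_{i+1})-s(p_{i+1}^*,x_{i+1},q_{i+1})\bigr].$$
Then $\sum_iA_i=\rot(W)=-1$.

The transition $(p_i^*,x_i,q_i)$ is marked, and hence proper. The transitions counted in $T_i$ are proper because the step is induced. The bracket is non-negative by \eqref{pstar}. Since the step costs at most $1$, Lemma~\ref{potential} gives $A_i\ge-\frac23$. By \eqref{congruence}, the number $A_i-(\delta_{i+1}-\delta_i)$ is an integer. It is greater than $-1$, so it is non-negative. Summing over $i$ gives $\sum_iA_i\ge0$, a contradiction.
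\end{proof}

\begin{theorem}\label{comparable}
There are $252$ admissible $2$-uniform words with the following property. If $u$ and $y$ are distinct non-adjacent vertices and there is a directed path from $u$ to $y$, then one of the words restricts to $uuyy$.
\end{theorem}

\begin{proof}
For each class, form a digraph on $V\times\{0,1\}$. It has an ordinary arc from $(a,i)$ to $(b,i+\tau(ab))$ for every dart $ab$ and every $i$ with $i+\tau(ab)\le1$. It has a special arc from $(u,1)$ to $(v,0)$ for every marked transition $(u,x,v)$ with $u\to x\to v$.

A directed cycle of ordinary arcs would give a closed walk of cost $0$. A directed cycle containing special arcs would give an obstruction: replace each special arc by its path $u,x,v$ and select the visit to $x$. So the digraph is acyclic. List its vertices in a topological order and erase the second coordinates. For an arc $a\to b$ of $G$ the digraph contains the path $(a,0),(b,0),(a,1),(b,1)$, so we obtain an admissible word.

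Now let $u\to x\to v$ begin a shortest directed path from $u$ to $y$. Then $u$ and $v$ are non-adjacent, so $u$ precedes $v$ in some $L_x^j$. Hence $(u,x,v)$ is marked for some class, with witness $u$. In the word of this class, the second $u$ precedes the first $v$, which comes no later than the first $y$.
\end{proof}

\section{The representation number of planar graphs}\label{layers}

For the remaining non-edges we need a convenient orientation. The following lemma is a form of the pushing-down operation studied by Pretzel \cite{Pretzel}.

\begin{lemma}\label{root}
Let $r$ be a vertex of a connected word-representable graph. There is a semi-transitive orientation in which every vertex is reachable from $r$ by a directed path.
\end{lemma}

\begin{proof}
Take any semi-transitive orientation, and let $h(v)$ be the least cost of a walk from $r$ to $v$. The integers $\tau'(xy)=\tau(xy)+h(x)-h(y)$ are non-negative and satisfy $\tau'(xy)+\tau'(yx)=1$, so they are the costs of another orientation. Closed walks keep their costs, so it is semi-transitive. Cheapest walks from $r$ now have cost $0$.
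\end{proof}

Let $G$ be a connected planar graph with such an orientation. Let $\lambda(v)$ be the least cost of a walk from $v$ to $r$, and define the \emph{layers} $V_j=\{v:\lambda(v)=j\}$. Then $V_0=\{r\}$, and
\begin{equation}\label{lambda}
\lambda(u)\le\lambda(v)\le\lambda(u)+1\quad\text{for every arc }u\to v.
\end{equation}
Our use of layers is similar in spirit to the unfolding of a poset in \cite{ST}.

For $j\ge1$, delete all layers after $V_{j+1}$, contract the connected set $V_0\cup\dots\cup V_{j-1}$ to a vertex $o$, and remove loops and parallel arcs. This gives a planar acyclic digraph $H_j$. Let $Q_j$ be its reachability order. It has a planar cover graph, and $o$ is its unique minimal element. By \eqref{lambda}, it agrees on $V_j\cup V_{j+1}$ with reachability in $G$. Following a cheapest walk to $r$ as far as its first dart of cost $1$, we obtain the next statement.

\begin{observation}\label{exit}
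In $Q_j$, every element of $V_j$ is less than or equal to an out-neighbor of $o$. Every element of $V_{j+1}$ is less than or equal to a vertex that has an in-neighbor in $V_j$.
\end{observation}

\begin{lemma}\label{twelve}
We have $\dim Q_j\le12$.
\end{lemma}

\begin{proof}
By Theorem~\ref{posets}(c) it is enough to exclude $S_6$. Suppose that $a_i,b_i$, $i\in\mathbb{Z}_6$, form a copy of it, and write $I(y)=\{i:a_i\le y\}$. The set $O=\{y:I(y)=\emptyset\}$ is a down-set containing $o$, so it is connected in $H_j$. It contains an in-neighbor of each $a_i$. Contract $O$ to a vertex $o'$, and draw the resulting simple graph in the plane. Renumber the pairs so that the edges $o'a_i$ occur in cyclic order around $o'$. Note that directed paths of $H_j$ starting at an $a_i$ avoid $O$.

The union of directed paths from $a_{i-1}$ and from $a_{i+1}$ to $b_i$ contains a path between $a_{i-1}$ and $a_{i+1}$. Together with $o'$, this path forms a cycle $C_i$. For each vertex $z\ne o'$ of $C_i$,
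\begin{equation}\label{oncycle}
i\notin I(z)\quad\text{and}\quad I(z)\cap\{i-1,i+1\}\ne\emptyset .
\end{equation}
Let $\Omega_i$ be the component of the complement of $C_i$ that contains $a_i$. By \eqref{oncycle}, directed paths from $a_i$ avoid $C_i$. So $i\in I(y)$ implies $y\in\Omega_i$.

An edge from $o'$ into $\Omega_i$ starts strictly inside the sector that is bounded by $o'a_{i-1}$ and $o'a_{i+1}$ and contains $o'a_i$. Hence, for a neighbor $y$ of $o'$, the set $I(y)$ is contained in a pair of consecutive indices. By Observation~\ref{exit}, the same is true for every $y\in V_j$.

As $|I(b_1)|=5$, we have $b_1\in V_{j+1}$. Choose $p\ge b_1$ with an in-neighbor $q\in V_j$. Then $|I(p)|\ge5$, so $p$ is not adjacent to $o'$, and there is some $l\in I(q)$. Let $i\in I(p)\setminus\{l-1,l,l+1\}$. Then $a_l\notin\Omega_i$ and $p\in\Omega_i$. So a directed path from $a_l$ to $p$ ending with the arc $q\to p$ meets $C_i$ in a vertex $z\le q$. By \eqref{oncycle}, $I(q)$ contains $i-1$ or $i+1$.

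Thus every member of $I(p)$ is at cyclic distance at most $1$ from $I(q)$. As $I(q)$ lies in a pair of consecutive indices, $|I(p)|\le4$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Every word-representable planar graph $G$ satisfies $\R(G)\le530$.
\end{theorem}

\begin{proof}
Add a new vertex $r$ joined to one vertex of each component. The new edges lie on no cycle, so the graph remains planar and semi-transitively orientable. It suffices to represent this larger graph. Orient it by Lemma~\ref{root}, and let $V_0,\dots,V_m$ be the layers. We concatenate three groups of admissible words.

First, take the $252$ words of Theorem~\ref{comparable}. They destroy the alternation of every non-adjacent pair joined by a directed path, in particular of every such pair containing $r$.

Second, let $\pi_j$ be a topological order of $V_j$, and take the $2$-uniform word
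$$\pi_0\;\pi_1\pi_0\;\pi_2\pi_1\;\cdots\;\pi_m\pi_{m-1}\;\pi_m .$$
It is admissible by \eqref{lambda}, and it restricts to $uuvv$ whenever $\lambda(v)\ge\lambda(u)+2$.

Third, let $M_{j,1},\dots,M_{j,12}$ be linear extensions of $Q_j$ given by Lemma~\ref{twelve}, with $o$ erased. For $1\le i\le12$, take the permutations
$$r\,M_{1,i}M_{3,i}M_{5,i}\cdots\qquad\text{and}\qquad r\,\pi_1M_{2,i}M_{4,i}\cdots .$$
By \eqref{lambda} they are topological orders, and hence admissible. Every non-adjacent pair not yet treated is an incomparable pair of some $Q_j$, so it appears in both orders among these $24$ permutations.

By Observation~\ref{concat}, the concatenation represents the graph. Each letter occurs $2\cdot252+2+24=530$ times.
\end{proof}

For $3$-colorable graphs there is a much shorter argument with a smaller constant.

\begin{proposition}\label{eight}
Every $3$-colorable planar graph $G$ satisfies $\R(G)\le8$.
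\end{proposition}

\begin{proof}
Let $A,B,C$ be the color classes. Direct the edges from $A$ to $B\cup C$ and from $B$ to $C$. For color classes $X\ne Y$, order $X\cup Y$ by putting $x<y$ when $x\in X$ and $y\in Y$ are adjacent. Theorem~\ref{posets}(b) provides four linear extensions $L^i_{XY}$ of this poset. The four $2$-uniform words $L^i_{AB}L^i_{CA}L^i_{BC}$ are admissible. Two non-adjacent vertices of different colors fail to alternate in one of these words. Two vertices of the same color have their first occurrences in both orders. Now apply Observation~\ref{concat}.
\end{proof}

\section{Recognition of word-representable planar graphs}\label{recognition}

For a walk $W$ of length $n$ in an oriented graph, let $\beta(W)=n-2\tau(W)$. This is the number of forward darts minus the number of backward darts, so opposite darts cancel in sums of values of $\beta$. In a semi-transitive orientation of a $K_4$-free graph, Observation~\ref{cost} gives $\beta=\pm1$ on triangles and $\beta=0$ on $4$-cycles.

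\begin{theorem}\label{hard}
It is NP-hard to distinguish $3$-colorable planar graphs from $K_4$-free planar graphs that are not word-representable. In particular, recognizing word-representable planar graphs is NP-complete.
\end{theorem}

\begin{proof}
Membership in NP is shown in \cite{HKP}. We reduce from $3$-colorability of a planar graph $G_0$, which is NP-complete \cite{GJS}. If $G_0$ contains $K_4$, replace it by the wheel with five spokes. Adding a vertex of degree two does not affect $3$-colorability and creates no $K_4$. So we may assume that $G_0$ is a $2$-connected $K_4$-free plane graph with at least four vertices. We modify its faces, including the outer one, in three stages. In each stage every $3$-coloring extends to the new vertices, and no $K_4$ appears.

\smallskip\noindent\textbf{Stage 1.} While there is a face of length $n\ge6$, take a path $v_1v_2v_3v_4$ on it and join a new vertex inside the face to $v_1$ and $v_4$. This splits the face into faces of lengths $5$ and $n-1$.

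\smallskip\noindent\textbf{Stage 2.} In each face $v_1\cdots v_5$ of length five, draw a cycle $v_1'\cdots v_5'$, the edges $v_iv_i'$, and the chord $v_2'v_5'$. If $v_2$ and $v_5$ have different colors, give $v_i'$ the color of $v_i$ plus $1$ modulo $3$. Otherwise we may assume that $v_2,v_3,v_4,v_5$ have colors $1,2,3,1$, and we color $v_1',\dots,v_5'$ by $1,2,3,2,3$. All faces of the resulting graph $G_1$ have length three or four.

\smallskip\noindent\textbf{Stage 3.} In each face $v_1v_2v_3v_4$ of $G_1$, add vertices $u_1,\dots,u_4$ and $z$, and join $u_i$ to $v_i$, $v_{i+1}$ and $z$, with indices modulo $4$. Give $u_i$ the color missing from $v_i$ and $v_{i+1}$. Two opposite vertices of the face have the same color, and this color can be given to $z$.

\smallskip
The final graph $G$ is constructed in polynomial time. If $G_0$ is $3$-colorable, then so is $G$.

Conversely, suppose that $G$ has a semi-transitive orientation. Traverse each face boundary with the face on the left. For a dart $e$ of $G_1$, the face of $G$ on its left is a triangle; let $\sigma(e)=\pm1$ be the value of $\beta$ on this triangle. The two triangles at an edge together form a $4$-cycle, so $\sigma(yx)=-\sigma(xy)$.

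Around a triangular face of $G_1$, the sum of $\sigma$ is $\pm3$. A quadrilateral face of $G_1$ is divided into four triangles and four quadrilaterals, and $\beta$ vanishes on all $4$-cycles. So the sum of $\sigma$ around it is $0$. Hence $\sigma$ sums to $0$ modulo $3$ around every cycle of $G_1$. Therefore there is a map $f\colon V(G_1)\to\mathbb{Z}_3$ with $f(y)-f(x)=\sigma(xy)\ne0$ for every dart $xy$. It restricts to a $3$-coloring of $G_0$.
\end{proof}

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds a representing word for every planar graph with $\R(G)\le8$. In particular, there is then no function $f$ for which an $f(\R(G))$-uniform representing word can always be found in polynomial time.
\end{corollary}

\begin{proof}
Run the algorithm, up to its time bound, on the graph $G$ constructed above, and check the output. By Proposition~\ref{eight}, it succeeds exactly when $G_0$ is $3$-colorable.
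\end{proof}

\section{Graphs of bounded bandwidth}\label{bandwidth}

A graph has \emph{bandwidth} at most $b$ if its vertices can be listed so that adjacent vertices are at most $b$ places apart. Such graphs have bounded degree and pathwidth, and exclude a fixed minor. To show that Theorem~\ref{main} fails for them, we start from Kelly's poset \cite{Kelly}. We then force the costs of its cycles, using the fact, familiar from the study of cover graphs, that $\beta$ vanishes on $4$-cycles.

\begin{lemma}\label{cylinder}
Let $H$ be a $K_4$-free graph with a semi-transitive orientation. Let $W$ and $W'$ be closed walks of the same length $\ell$ and the same cost $c$, where $2\le c\le\ell-2$. Then $H$ is an induced subgraph of a $K_4$-free graph $H'$ such that:
\begin{enumerate}
\item[(i)] there are $O(\ell^3)$ new vertices, and their neighbors in $H$ lie on $W$ or $W'$;
\item[(ii)] the orientation of $H$ extends to a semi-transitive orientation of $H'$;
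\item[(iii)] $W$ and $W'$ have equal costs in every semi-transitive orientation of $H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose sequences $\sigma_0,\dots,\sigma_d\in\{0,1\}^\ell$, with $d\ge4$ and $d=O(\ell^2)$, as follows. The first three list the costs of the darts of $W$, and the last three those of $W'$. Consecutive sequences are equal or differ by exchanging two neighboring entries. Put $R_0=W$ and $R_d=W'$. For $0<j<d$, let $R_j$ be a new $\ell$-cycle, oriented so that its darts have costs $\sigma_j$. Join the $i$th vertices of $R_j$ and $R_{j+1}$ by an edge, called a \emph{rung}, for all $i$ and $0\le j<d$. This defines $H'$.

If $\sigma_j=\sigma_{j+1}$, give all rungs between $R_j$ and $R_{j+1}$ the same direction. In particular, direct the rungs from $R_0$ to $R_1$ to $R_2$, and from $R_d$ to $R_{d-1}$ to $R_{d-2}$. If $\sigma_j\ne\sigma_{j+1}$, the rung between the exchanged darts joins a source of one cycle to a sink of the other. Direct it from the source to the sink, and direct the other rungs between these two cycles the opposite way. Now $\beta=0$ on every square between $R_j$ and $R_{j+1}$.

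We claim that every cycle containing a new vertex has cost at least $2$. The new vertices induce a cylindrical grid. A cycle in this grid either bounds a union of squares, and then has $\beta=0$ and length at least $4$, or goes around the cylinder, and then has $|\beta|=|\ell-2c|\le\ell-4$ and length at least $\ell$. In both cases its cost is at least $2$.

A cycle with both old and new vertices pays $1$ each time it returns to $H$. If its cost is $1$, it returns only once, and all its other darts have cost $0$. It cannot enter $R_2\cup\dots\cup R_{d-2}$, since leaving this set costs $1$. So its new vertices form a non-trivial path in $R_1$ or $R_{d-1}$. Replacing this path and the two rungs by the corresponding walk along $W$ or $W'$ gives a closed walk of cost $0$ in $H$. This contradiction proves the claim.

In particular no new triangle appears, so $H'$ is $K_4$-free, and (ii) follows from Observation~\ref{cost}. Finally, in any orientation $\beta(W)-\beta(W')$ is a sum of values of $\beta$ on $4$-cycles. This gives (iii).
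\end{proof}

\begin{theorem}\label{linear}
There is a constant $b$ such that, for every $m\ge2$, some word-representable graph $G_m$ with at most $bm$ vertices and bandwidth at most $b$ has $\R(G_m)\ge m-1$.
\end{theorem}

\begin{proof}
Let $K$ be the digraph with the following arcs, for $1\le i\le m$:
\begin{gather*}
z_{i-1}\to z_i,\quad z_i'\to z_{i-1}',\quad a_i\to z_i,\quad a_i\to z_{i-1}',\\
z_{i-1}\to b_i,\quad z_i'\to b_i,\quad y_i\to a_i,\quad y_i\to b_i .
\end{gather*}
There is a directed path from $a_i$ to $b_j$ exactly when $i\ne j$. The digraph is acyclic, and no arc joins the ends of a longer directed path. So it is triangle-free and semi-transitive. Its cycle space is spanned by the cycles
$$y_ia_iz_iz_{i-1}b_i,\qquad y_ia_iz_{i-1}'z_i'b_i,\qquad z_ib_{i+1}y_{i+1}a_{i+1}z_i'b_iy_ia_i,$$
the last for $i<m$. Indeed, the eight arcs with index $i$ form a theta graph spanned by the two pentagons, and consecutive theta graphs share just $z_i$ and $z_i'$, which accounts for the octagon. Each of these cycles has cost $2$.

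Next, take new disjoint triangles $T_1,\dots,T_m$, all with the same acyclic orientation and traversed in the direction of cost $1$. Add arcs from the vertices of $T_i$ to the corresponding vertices of $T_{i+1}$. This $K_4$-free graph is also semi-transitively oriented, since a cycle of cost at most $1$ meeting two of the triangles would project to a closed walk of cost $0$ in $T_1$.

Starting with the disjoint union of these two graphs, apply Lemma~\ref{cylinder} repeatedly. Pair each pentagon of index $i$ with $T_i$ followed by one traversal of an edge back and forth, so that $\ell=5$ and $c=2$. Pair the octagon of index $i$, followed by two such traversals, with $T_i$ repeated four times, so that $\ell=12$ and $c=4$. In each case the extra traversals use an edge of the cycle being lengthened. The resulting graph $G_m$ is word-representable. Its vertices fall into $m$ groups of bounded size, with edges only inside groups and between consecutive groups. This gives the bounds on order and bandwidth.

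Let a $k$-uniform word $w$ represent $G_m$, and let $\tau'$ be the cost function of the orientation given by Theorem~\ref{hkp}. Consecutive triangles $T_i$ are joined by $4$-cycles, so they all have the same $\tau'$-cost. Reversing $w$ reverses the orientation, so we may assume that this cost is $1$. By Lemma~\ref{cylinder}(iii), all the pentagons and octagons have $\tau'$-cost $2$. Thus $\tau'-\tau$ sums to zero around every cycle of $K$. So there is an integer function $g$ with $\tau'(xy)-\tau(xy)=g(y)-g(x)$ for all darts $xy$ of $K$.

Let $h_t(v)$ be the number of occurrences of $v$ among the first $t$ letters of $w$, minus $g(v)$. Since $w$ is admissible for $\tau'$, we have $h_t(y)-h_t(x)\le\tau(xy)$ for every dart $xy$ of $K$. The path $a_iy_ib_i$ gives $|h_t(b_i)-h_t(a_i)|\le1$. As $a_i$ and $b_i$ do not alternate, this difference takes at least three values. So it equals $1$ at some time $t_i$. For $j\ne i$, the directed path from $a_j$ to $b_i$ gives
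$$h_{t_i}(a_j)\ge h_{t_i}(b_i)=h_{t_i}(a_i)+1 .$$

Put $\mu(t)=\min_jh_t(a_j)$, so that $\mu(t_i)=h_{t_i}(a_i)$. If $j\ne i$ and $t_j\ge t_i$, then $\mu(t_j)=h_{t_j}(a_j)\ge h_{t_i}(a_j)>\mu(t_i)$. Hence $\mu$ takes at least $m$ integer values. It is non-decreasing and grows by exactly $k$ along $w$, so $k\ge m-1$.
\end{proof}

We have not tried to optimize the constant in Theorem~\ref{main}, and the best lower bound we know is $3$, attained by prisms. It would be interesting to determine the largest representation number of a word-representable planar graph. We also leave open whether the representation number is bounded on every fixed surface.

\end{document}
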